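\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{eucal}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cExt}{\mathcal{E}xt}
\newcommand{\vac}{|0\rangle}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\title{Vertex Operators and Nested Hilbert Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Carlsson and Okounkov proved that the top Chern class of the \emph{Ext bundle}
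on a product of two Hilbert schemes of points on a surface acts on cohomology
as a vertex operator. Their argument reduces to the equivariant affine plane,
and ends with a calculation on Jack polynomials.

We give a short proof that works directly on the given surface, whether
projective or equivariant. The Ext operator satisfies two commutation relations
with correspondences that add a single point. These relations are read off from
two coefficients of one rational function, and they determine the operator.
Apart from Nakajima's theorem and the classical geometry of nested Hilbert
schemes, the main tool is the projective bundle formula.
\end{abstract}

\section{Introduction}

Let $S$ be a smooth surface with canonical bundle $\cK$, and let $\cL$ be a line
bundle on $S$. The Ext groups between two ideal sheaves, twisted by $\cL$, give
a virtual bundle of rank $k+l$ on the product $S^{[k]}\times S^{[l]}$ of Hilbert
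schemes. Its top Chern class defines an operator $W(\cL,z)$ on
$\bigoplus_n H^*(S^{[n]})$, and traces against this operator are the partition
and correlation functions of rank one Nekrasov theory. The traces can be
computed because of the main theorem of Carlsson's paper \cite{Car}, obtained
jointly with Okounkov \cite{CO}. It expresses $W$ in the Nakajima operators:
\[
W(\cL,z)=\exp\Big(\sum_{n>0}\frac{z^n}{n}\,\alpha_{-n}(\cL-\cK)\Big)
\exp\Big(\sum_{n>0}\frac{z^{-n}}{n}\,\alpha_{n}(\cL)\Big).
\]
The purpose of this paper is to give a short, direct proof of this formula in
its full generality.

\subsection{The Original proof}

The proof in \cite{Car,CO} has four stages. The tautological generators of Li,
Qin and Wang \cite{LQW} and the universality argument of Ellingsrud, G\"ottsche
and Lehn \cite{EGL} reduce the statement to toric surfaces. Localization reduces
it to $\C^2$. Relations coming from $\PP^1\times\PP^1$ then set up an induction
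on pairs of partitions. Finally, the base cases are settled by Lehn's formula
for the Chern classes of tautological bundles \cite[Theorem 4.6]{L}, and by a
computation with Jack polynomials and hook lengths. The authors of \cite{CO} ask
for a geometric reason behind the resulting commutation relations.

\subsection{Residues on the plane}

Other approaches are known when $S=\C^2$. Carlsson, Nekrasov and Okounkov
\cite{CNO} proved a $K$-theoretic version. Kanno, Matsuo and Zhang \cite{KMZ}
used partial fractions to show that the hook products representing $W$ in the
fixed-point basis satisfy recursions in which one box is added or removed. They
interpreted the first two recursions as Heisenberg and Virasoro constraints.
Negu\c{t} \cite{N1} found the commutators of $W$ with all Heisenberg and
Virasoro generators, in any rank. He realizes the generators in a shuffle
algebra, writes the two terms of a commutator as multiple contour integrals, and
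compares the contours. In \cite{N2} he carried this method to the $K$-theory of
stable sheaves on a projective surface, using an action of a deformed
$W$-algebra.

These papers are the closest to ours. The comparison of two residues in lemma
\ref{relations} below is the one-point case of Negu\c{t}'s method, and on $\C^2$
that lemma is contained in \cite{KMZ,N1}. We also use Lehn's idea \cite{L} of
generating all the creation operators from the first one and a boundary divisor.
Our contribution is to observe that two one-point relations follow from the
projective bundle formula on any surface, and that these two alone give the
whole theorem, including the value of $W$ on the vacuum.

\subsection{Outline}

Section \ref{coho} states the classical facts about Hilbert schemes that we use.
It also proves two known consequences, so that the equivariant case needs no
separate discussion. Section \ref{vo} defines $W$, states the theorem, and
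proves it. The argument is simpler than the earlier ones in three ways:
\begin{enumerate}
\item It stays on the given surface. There is no universality argument, no
fixed-point basis, and no symmetric function theory.
\item The Ext bundle is only ever compared across a correspondence of length
one. The residues are in a single variable, and no shuffle algebra or
$W$-algebra is needed.
\item Lehn's formula for tautological Chern classes is a consequence instead of
an input.
\end{enumerate}

\section{Cohomology of the Hilbert Scheme}
\label{coho}

Throughout, $S$ is a smooth connected quasi-projective complex surface with an
action of a torus $T$, possibly trivial, whose fixed locus is compact. All
bundles and cohomology classes are equivariant. Let $F$ be the fraction field of
$R=H_T^*(pt,\C)$, and put
\[
\cF=\bigoplus_{n\ge0}\cF_n,\qquad \cF_n=H_T^*(S^{[n]},\C)\otimes_RF .
\]
Integrals over noncompact spaces are defined by the localization formula
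\cite{AB}. They commute with proper pushforward, and the pairing
$\langle\eta,\xi\rangle=\int\eta\,\xi$ is nondegenerate. If $S$ is projective
they are the usual integrals, and $H_T^*(S^{[n]})$ embeds in $\cF_n$.

We write $\vac=1\in\cF_0$, and $d$ for the operator equal to $n$ on $\cF_n$. The
subscheme defined by an ideal $I$ is $V(I)$. The universal subscheme is
$\Xi_n\subset S^{[n]}\times S$, and $\cI_n$ is its ideal sheaf.

\subsection{Nakajima's operators}

For $n>0$, consider
\[
Z^{k,k+n}=\{(I,y,J)\mid J\subset I,\ \supp(I/J)=\{y\}\}
\subset S^{[k]}\times S\times S^{[k+n]}.
\]
By Brian\c{c}on's theorem \cite{Br}, the subschemes of length $j>0$ supported at
a given point form an irreducible variety of dimension $j-1$. So the locus in
$Z^{k,k+n}$ where $y\notin V(I)$ is irreducible of dimension $2k+n+1$. The locus
where $V(I)$ has length $j>0$ at $y$ has dimension at most
\[
2(k-j)+2+(j-1)+(j+n-1)=2k+n .
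\]
Thus $Z^{k,k+n}$ has a unique component of top dimension, whose class we denote
by $[Z^{k,k+n}]$. At its general point, $V(I)$ is reduced and avoids $y$, and
$J=(s,t^n)$ in suitable local coordinates at $y$.

For a class $c$ on $S$, the Nakajima operators are
\[
\alpha_{-n}(c)\,\eta=p_{3*}\big(p_2^*c\cdot p_1^*\eta\cap[Z^{k,k+n}]\big),
\qquad \alpha_n(c)=(-1)^{n+1}\alpha_{-n}(c)^* .
\]
We need $\alpha_n(c)$ only for $c$ of even degree.

\begin{Proposition}[Nakajima \cite{Nak1,Nak2}, Grojnowski \cite{Groj}]
\label{fock}
The operators $\alpha_{-n}(c)$, $n>0$, supercommute. Applying them to $\vac$
identifies $\cF$ with the free supercommutative algebra on one copy of
$H_T^*(S)\otimes_RF$ for each $n>0$. For even $c$ and $n>0$, the operator
$\alpha_n(c)$ is the derivation
$\alpha_{-j}(c')\mapsto n\,\delta_{nj}\langle c,c'\rangle$.
\end{Proposition}

This is also the starting point of \cite{Car,CO}. In the equivariant case,
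Nakajima's proof of the commutation relations applies unchanged because it
compares invariant cycles, and the identification of $\cF$ follows from the
nonequivariant one by the Leray spectral sequence over $BT$.

\subsection{The Nested Hilbert scheme}

Let $\ell$ be the line bundle on $Z^{n,n+1}$ with fiber $I/J$ at $(I,x,J)$. We
write $\PP(\,\cdot\,)$ for the space of one-dimensional quotients of a sheaf.

\begin{Proposition}[Cheah \cite{C}, Ellingsrud--Str\o mme
{\cite[2.1, 2.2, 3.1]{ES}}]
\label{nested}
The variety $Z^{n,n+1}$ is smooth and irreducible of dimension $2n+2$.
\begin{enumerate}
\item Over $S^{[n]}\times S$ it is isomorphic to $\PP(\cI_n)$, with
$\cO(1)=\ell$. This is also the blowup along $\Xi_n$.
\item Over $S^{[n+1]}\times S$ it is isomorphic to $\PP(\omega)$, where
$\omega=\cExt^1(\cI_{n+1},\cK)$ is the relative dualizing sheaf of $\Xi_{n+1}$,
with $\cO(1)=\ell^{-1}$.
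\end{enumerate}
\end{Proposition}

The tautological quotients are $I\to I/J$ and the dual of $I/J\subset\cO/J$. The
isomorphisms are canonical, hence equivariant, and the quasi-projective case
follows from the projective case by restriction to an open set.

The sheaf $\cI_n$ is flat over $S^{[n]}$, and ideals on a smooth surface have
projective dimension at most one. So there is a resolution by vector bundles
\begin{equation}
\label{resolution}
0\to V_1\to V_0\to\cI_n\to0,\qquad \rk V_0=\rk V_1+1 .
\end{equation}
For $n=0$ we take $V_1=0$, and set $Z^{-1,0}=\emptyset$. For a bundle $V$ with
Chern roots $v_i$, let $P_V(u)=\prod_i(u-v_i)$. For a rational function of $u$
with monic denominator, let $\Res$ be the coefficient of $u^{-1}$ in its
expansion at $u=\infty$. This coefficient is unchanged by a translation of $u$.

\begin{Lemma}
\label{push}
Let $\pi^+$ and $\pi^-$ be the maps from $Z^{n,n+1}$ and $Z^{n-1,n}$ to
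$S^{[n]}\times S$. Put $h^+=c_1(\ell)$ on the first space and
$h^-=c_1(\ell\otimes\cK)$ on the second. Then for every polynomial $g$,
\begin{align*}
P_{V_0}(h^+)&=0, & \pi^+_*\,g(h^+)&=\Res\big(g\,P_{V_1}/P_{V_0}\big),\\
P_{V_1}(h^-)&=0, & \pi^-_*\,g(h^-)&=\Res\big(g\,P_{V_0}/P_{V_1}\big).
\end{align*}
\end{Lemma}

\begin{proof}
On a projective bundle $\PP(V)$, the class $h=c_1(\cO(1))$ satisfies $P_V(h)=0$,
and $g(h)$ pushes forward to $\Res(g/P_V)$. By proposition \ref{nested},
$Z^{n,n+1}$ is the zero scheme in $\PP(V_0)$ of the map $V_1\to\cO(1)$. It has
the expected dimension, so its class is $P_{V_1}(h)$. This gives the first line.

For the second line, apply the same argument to the presentation
$V_0^\vee\to V_1^\vee\to\omega\otimes\cK^{-1}\to0$. The expected dimension is
$2n=\dim Z^{n-1,n}$, and now $h=-h^-$. On replacing $u$ by $-u$, both $\Res$ and
the ratio of the two polynomials acquire a sign, and the signs cancel.
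\end{proof}

\subsection{The Boundary operator}

Let $\partial\subset Z^{n,n+1}$ be the exceptional divisor of the blowup in
proposition \ref{nested}. It consists of the triples $(I,x,J)$ with $x\in V(I)$,
and $c_1(\ell)=-[\partial]$. Define
\[
\beta:\cF_n\to\cF_{n+1},\quad \beta\,\eta=p_{3*}(p_1^*\eta\cap[\partial]),
\qquad\text{and}\qquad D=\beta-d .
\]
Since $\partial$ is empty for $n=0$, we have $D\vac=0$. The next lemma is an
elementary case of Lehn's commutation relation \cite[Theorem 3.10]{L}. The
multiplicity in its proof is computed as in \cite[2.5]{ES}.

\begin{Lemma}
\label{boundary}
For $n>0$, we have
$[D,\alpha_{-n}(c)]=n\,\alpha_{-n-1}(c)-n\,\alpha_{-n}(c)$.
\end{Lemma}

\begin{proof}
We must show that $[\beta,\alpha_{-n}(c)]=n\,\alpha_{-n-1}(c)$ on $\cF_k$. Each
composition is given by an intersection product of dimension $2k+n+2$, supported
on chains $I\supset I'\supset J$. Let $x$ be the point added by $\beta$, and $y$
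the point at which $\alpha_{-n}$ acts and $c$ is inserted. Forgetting $I'$, we
obtain two classes on
\[
M=\{(I,x,y,J)\mid J\subset I,\ \ I/J\text{ has cycle }x+ny,\ \
x\in V(I)\cup\{y\}\}.
\]

Near a point with $x\ne y$, cover $V(J)$ by disjoint analytic open sets
$U\ni x$ and $U'\ni y$. The Hilbert schemes split locally into factors for $U$
and $U'$, and the two correspondences act on different factors. So $M$ is
locally of the form $\partial\times Z$, of dimension $2k+n+2$, and both classes
restrict to the product cycle. The locus $x=y$ in $M$ is $Z^{k,k+n+1}$, which
has the same dimension. Therefore both classes are cycles of top dimension on
$M$, and they differ by a multiple of $[Z^{k,k+n+1}]$.

We read off the multiple at a general point of this component. There
$x\notin V(I)$, so the component does not occur in $\alpha_{-n}(c)\beta$. For
$\beta\alpha_{-n}(c)$, we have $J=(s,t^{n+1})$ near $y$, which forces
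$I'=(s,t^n)$ there. Since $V(I')$ is a local complete intersection, $\partial$
is a $\PP^1$-bundle over $\Xi_{k+n}$ near this chain. It is therefore flat over
$S^{[k+n]}$, and its fiber over any such $I'$ is
$\PP^1\times\Spec\C[t]/(t^n)$ near $y$. So the intersection product is locally
the flat pullback of $[Z^{k,k+n}]$, which is $n$ times the class of a variety.
That variety maps birationally to our component because $I'$ is unique. The
multiple is $n$.
\end{proof}

\section{The Vertex Operator}
\label{vo}

\subsection{Strategy}

By lemma \ref{boundary}, the operators $\alpha_{-1}(c)$ and $D$ generate $\cF$
from the vacuum. Neither adds more than one point, so both can be handled by
lemma \ref{push}. We proceed in three steps.
\begin{enumerate}
\item Replace the top Chern class in the definition of $W$ by the full Chern
polynomial, which is multiplicative and invertible.
\item Compare adding a point on the first Hilbert scheme with removing a point
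on the second. These operations pick out complementary poles of one rational
function, whose expansion at infinity gives $[W,\alpha_{-1}(c)]$ and $[W,D]$.
\item Check that the vertex operator has the same two commutators, and that they
determine it.
\end{enumerate}

\subsection{The Main theorem}

We follow the conventions of \cite{Car}. Let $\cI$ and $\cJ$ be the pullbacks of
$\cI_k$ and $\cI_l$ to $X=S^{[k]}\times S\times S^{[l]}$. For a line bundle
$\cL$ on $S$, the Ext bundle is the $K$-theory class
\[
E_{kl}=p_{13*}\big((\cO-\cJ^\vee\cdot\cI)\cdot\cL\big),\qquad
E_{kl}\big|_{(I,J)}=\chi(\cO,\cL)-\chi(J,I\otimes\cL),
\]
of rank $k+l$ on $S^{[k]}\times S^{[l]}$. The pushforward is defined even for
noncompact $S$, because
$\cO-\cJ^\vee\cdot\cI=\cO_{\Xi_k}+\cO_{\Xi_l}^\vee\cdot\cI$ has finite support
over $S^{[k]}\times S^{[l]}$. The operator $W(\cL,z)$ is defined by
\[
\langle W(\cL,z)\,\eta,\xi\rangle
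=z^{l-k}\int_{S^{[k]}\times S^{[l]}}\eta\,\xi\,c_{k+l}(E_{kl}),
\qquad \eta\in\cF_k,\ \xi\in\cF_l .
\]
For an even class $c$ on $S$, let
\[
\Gamma_\pm(c,z)=\exp\Big(\sum_{n>0}\frac{z^{\mp n}}{n}\,\alpha_{\pm n}(c)\Big).
\]
A line bundle in the place of $c$ stands for its first Chern class.

\begin{Theorem}[{\cite[Theorem 1]{Car}, \cite{CO}}]
\label{mainT}
For every $S$ and $\cL$ as above,
\[
W(\cL,z)=\Gamma_-(\cL-\cK,z)\,\Gamma_+(\cL,z).
\]
\end{Theorem}

\begin{remark}
The proof computes all the Chern classes of $E_{kl}$ at once; see \eqref{full}.
In particular it recovers the vanishing of $c_i(E_{kl})$ over $F$ for $i>k+l$,
proved in \cite{CO}. The case $k=0$ recovers \cite[Theorem 4.6]{L}.
\end{remark}

\subsection{A Special case}

The case $k=l=1$ illustrates the conventions. On $S\times S$, with diagonal
$\Delta$,
\[
E_{11}=p_1^*\cL+p_2^*(\cL\otimes\cK^{-1})-\cO_\Delta\otimes\cL\otimes\cK^{-1}.
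\]
The last term, taken with its sign, has $c_1=0$ and $c_2=[\Delta]$. Hence
\[
c_2(E_{11})=[\Delta]+p_1^*c_1(\cL)\cdot p_2^*c_1(\cL\otimes\cK^{-1}).
\]
This is the operator $1+\alpha_{-1}(\cL-\cK)\,\alpha_1(\cL)$ on $\cF_1$, in
agreement with the theorem.

\subsection{Proof of the main theorem}

Let $m$ be a new variable, and extend scalars from $F$ to $F((m^{-1}))$. For a
virtual bundle $V$, put
\[
e(V)=\sum_{i\ge0}c_i(V)\,m^{\rk V-i},
\]
so that $e(V+V')=e(V)e(V')$. Define $W_m:\cF\to\prod_l\cF_l$ by
\[
\langle W_m\,\eta,\xi\rangle=\int_{S^{[k]}\times S^{[l]}}\eta\,\xi\,e(E_{kl}).
\]
Its coefficient of $m^0$ is $W(\cL,1)$. We abbreviate
\[
\lambda=m+c_1(\cL),\qquad \kappa=c_1(\cK).
\]

\begin{Lemma}
\label{relations}
For every class $c$ on $S$,
\begin{equation}
\label{two}
[W_m,\alpha_{-1}(c)]=\langle\lambda,c\rangle\,W_m,\qquad
[W_m,D]=\alpha_{-1}(\lambda-\kappa)\,W_m .
\end{equation}
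\end{Lemma}

\begin{proof}
Fix $k,l\ge0$, and write $(I,x,J)$ for a point of $X$. Consider the proper maps
$\pi^\pm:X^\pm\to X$, where
\[
X^+=Z^{k,k+1}\times S^{[l]},\qquad X^-=S^{[k]}\times Z^{l-1,l}.
\]
Their fibers parametrize the ideals $I^+\subset I$, respectively $J^-\supset J$,
with quotient of length one at $x$. Let $E=E_{kl}$. Let $E^+$ be the pullback of
$E_{k+1,l}$ to $X^+$ by $(I^+,J)$, and $E^-$ the pullback of $E_{k,l-1}$ to
$X^-$ by $(I,J^-)$.

In families, $I/I^+$ and $J^-/J$ are both of the form $\ell\otimes\cO_x$, where
$\cO_x$ is the structure sheaf of the graph of $x$. In $K$-theory we have
$\cO_x^\vee=\cO_x\otimes\cK^{-1}$. Therefore
\begin{equation}
\label{step}
\begin{aligned}
E^+-E&=\chi(J,\ell\otimes\cO_x\otimes\cL)=\cJ^\vee\otimes\ell\otimes\cL,\\
E^--E&=-\chi(\ell\otimes\cO_x,I\otimes\cL)
=-\cI\otimes\ell^{-1}\otimes\cK^{-1}\otimes\cL .
\end{aligned}
\end{equation}

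Write $\cI=A_0-A_1$ and $\cJ=B_0-B_1$ using \eqref{resolution}. Define monic
polynomials
\[
a_i(u)=P_{A_i}(u),\qquad b_i(u)=P_{B_i}(u+\lambda)
\]
over the commutative ring $\Lambda=H_T^{\mathrm{even}}(X)((m^{-1}))$. Put
$u^+=c_1(\ell)$ on $X^+$, and $u^-=c_1(\ell)+\kappa-\lambda$ on $X^-$. Lemma
\ref{push} and \eqref{step} say that for all $g\in\Lambda[u]$,
\begin{align*}
a_0(u^+)&=0, &
\pi^+_*\,g(u^+)&=\Res\frac{g\,a_1}{a_0}, &
e(E^+)&=e(E)\,\frac{b_0(u^+)}{b_1(u^+)},\\
b_1(u^-)&=0, &
\pi^-_*\,g(u^-)&=\Res\frac{g\,b_0}{b_1}, &
e(E^-)&=-e(E)\,\frac{a_1(u^-)}{a_0(u^-)}.
\end{align*}
The sign in the last formula is $(-1)^{\rk A_0-\rk A_1}$.

The resultant of $a_0$ and $b_1$ is $e(A_0\otimes B_1^\vee\otimes\cL)$, a unit
of $\Lambda$. So $\sigma a_0+\tau b_1=1$ for some $\sigma,\tau\in\Lambda[u]$.
The first column above gives $1/b_1(u^+)=\tau(u^+)$ and
$1/a_0(u^-)=\sigma(u^-)$. The other two columns then give, for any polynomial
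$f$,
\begin{equation}
\label{key}
\begin{aligned}
\pi^+_*\big(f(u^+)\,e(E^+)\big)-\pi^-_*\big(f(u^-)\,e(E^-)\big)
&=e(E)\Res\Big(f\,a_1b_0\Big(\frac{\tau}{a_0}+\frac{\sigma}{b_1}\Big)\Big)\\
&=e(E)\Res\Big(f\,\frac{a_1b_0}{a_0b_1}\Big).
\end{aligned}
\end{equation}
Since $\Xi_n$ has codimension two, $c_1(\cI_n)=0$ and $c_2(\cI_n)=[\Xi_n]$.
Hence
\begin{equation}
\label{expand}
\frac{a_1b_0}{a_0b_1}
=\frac{u+\lambda+[\Xi_l]\,u^{-1}+O(u^{-2})}{u+[\Xi_k]\,u^{-1}+O(u^{-2})}
=1+\frac{\lambda}{u}+\frac{[\Xi_l]-[\Xi_k]}{u^2}+O(u^{-3}).
\end{equation}

Let $\eta\in\cF_k$ and $\xi\in\cF_l$. Take $f=1$ in \eqref{key}, multiply by
$c\,\eta\,\xi$, and integrate over $X$. By the projection formula and
\eqref{expand}, the result is
\[
\langle W_m\alpha_{-1}(c)\eta,\xi\rangle-\langle\alpha_{-1}(c)W_m\eta,\xi\rangle
=\langle\lambda,c\rangle\langle W_m\eta,\xi\rangle .
\]
This is the first relation. Odd classes cause no signs, because $c,\eta,\xi$
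occur in the same order in every term.

Now take $f=u$, multiply by $\eta\,\xi$, and integrate. We have
$u^+=-[\partial]$ and $u^-=-[\partial]-(\lambda-\kappa)$, and $\Xi_n$ has degree
$n$ over $S^{[n]}$. So
\[
\big\langle\big(-W_m\beta+\beta W_m+\alpha_{-1}(\lambda-\kappa)W_m\big)\eta,
\xi\big\rangle=(l-k)\langle W_m\eta,\xi\rangle .
\]
The right side is $\langle[d,W_m]\eta,\xi\rangle$, which gives the second
relation.
\end{proof}

\begin{proof}[Proof of theorem \ref{mainT}]
We first check that $\Gamma_m=\Gamma_-(\lambda-\kappa,1)\,\Gamma_+(\lambda,1)$
also satisfies \eqref{two}. Regard $\cF$ as the free algebra of proposition
\ref{fock}. Then $\Gamma_-(\lambda-\kappa,1)$ is multiplication by an even
series, and $\Gamma_+(\lambda,1)$ is the automorphism
\[
\alpha_{-n}(c)\mapsto\alpha_{-n}(c)+\langle\lambda,c\rangle .
\]
This gives the first relation. By lemma \ref{boundary} and $D\vac=0$, the
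operator $D$ is the derivation
\[
\alpha_{-n}(c)\mapsto n\big(\alpha_{-n-1}(c)-\alpha_{-n}(c)\big).
\]
It commutes with $\Gamma_+(\lambda,1)$, because the shift
$\langle\lambda,c\rangle$ does not depend on $n$. It sends
$\sum_{n>0}\alpha_{-n}(\lambda-\kappa)/n$ to $-\alpha_{-1}(\lambda-\kappa)$,
because the sum telescopes. This gives the second relation.

The relations are linear, so $N=W_m-\Gamma_m$ satisfies them too. Write
$N\vac=\sum_lv_l$ with $v_l\in\cF_l$. Then $v_0=1-1=0$, and the second relation
applied to $\vac$ reads
\[
l\,v_l=\big(\beta+\alpha_{-1}(\lambda-\kappa)\big)\,v_{l-1}.
\]
So $N\vac=0$. By \eqref{two}, the kernel of $N$ is stable under $D$ and all the
$\alpha_{-1}(c)$. By lemma \ref{boundary} it is then stable under all the
$\alpha_{-n}(c)$, so it is the whole of $\cF$. We have proved that
\begin{equation}
\label{full}
W_m=\Gamma_-(m+\cL-\cK,1)\,\Gamma_+(m+\cL,1).
\end{equation}
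The matrix elements of the right side are polynomials in $m$, so taking the
coefficient of $m^0$ gives the theorem at $z=1$. On both sides of the theorem,
the component from $\cF_k$ to $\cF_l$ depends on $z$ only through the factor
$z^{l-k}$. This completes the proof.
\end{proof}

\end{document}
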